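\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round,authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{The conditions of Novikov and Kazamaki from It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of Ruf's abstract form of the Novikov-Kazamaki conditions for continuous, nonnegative local martingales. An explicit Feynman-Kac function produces a bounded martingale that lies below the stopped stochastic exponential and starts arbitrarily close to one. The argument rests on It\^o's formula and involves no change of measure, no change of time, and no modification of the probability space.
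\end{abstract}

\section{Introduction}

Let $Z$ be a continuous, nonnegative local martingale with $Z_0=1$ on a filtered probability space $(\Omega,\CF,\{\CF_t\}_{t\geq0},\Prob)$, and let $T_0$ be the first time at which it vanishes. Write
\[
Z=\mathcal{E}(L):=\exp\left(L-\tfrac12\langle L\rangle\right)\quad\text{on }[0,T_0),
\]
where $L_0=0$ and the stopped process $L^\tau$ is a continuous local martingale for each stopping time $\tau<T_0$. As a nonnegative supermartingale, $Z$ stays at zero after $T_0$ and has a limit $Z_\infty$.

Given a horizon $T\in(0,\infty]$, the question is whether $Z_t=\E[Z_T|\CF_t]$ for all $t\leq T$. Denote by $\mathcal{T}$ the family of stopping times that are bounded by some constant strictly smaller than $T$. The following criterion is Theorem~1 of \citet{Ruf}; Section~\ref{S proof} contains a new proof of it.

\begin{thm}[Abstract Novikov-Kazamaki conditions]\label{T main}
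Suppose that the continuous function $f:\R\times[0,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{E f}
\limsup_{t\uparrow\infty} f(B_t+t,t)\exp\left(-B_t-\frac t2\right)=\infty
\end{equation}
almost surely, where $B$ is a Brownian motion, and that
\begin{equation}\label{E C}
C:=\sup_{\tau\in\mathcal{T}}\E\left[f(L_\tau,\langle L\rangle_\tau)\1_{\{Z_\tau>0\}}\right]<\infty.
\end{equation}
Then $Z$ is a uniformly integrable martingale on $[0,T]$.
\end{thm}

The choices $f(x,y)=e^{y/2}$ and $f(x,y)=e^{x/2}$ give \emph{Novikov's condition} and \emph{Kazamaki's criterion}. To state their common refinement, call a continuous function $\phi:[0,\infty)\to\R$ a \emph{lower function} if $\limsup_{t\uparrow\infty}(B_t-\phi(t))=\infty$ almost surely.

\begin{cor}[Mixed condition with a lower function]\label{C mixed}
Let $a\neq1$ and let $\phi$ be a lower function. If \eqref{E C} holds for
\[
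f(x,y)=\exp\left(ax+\left(\tfrac12-a\right)y-|a-1|\phi(y)\right),
\]
then $Z$ is a uniformly integrable martingale on $[0,T]$.
\end{cor}

\begin{proof}
The expression in \eqref{E f} equals $\exp((a-1)B_t-|a-1|\phi(t))$. Since $-B$ is also a Brownian motion, \eqref{E f} holds for either sign of $a-1$.
\end{proof}

The idea for proving Theorem~\ref{T main} is to stop once $Z$ becomes a small fraction of $1+f(L,\langle L\rangle)$. By \eqref{E C}, the stopped paths carry little of the expectation of $Z$. By \eqref{E f}, there is a bounded martingale that starts near one and stays below $Z$ up to that time. The remaining paths must therefore carry an expectation close to one.

\subsection*{Review of related literature}

The two classical criteria are due to \citet{Novikov72} and \citet{Kazamaki}. Lower functions were brought in by \citet{Novikov79}; see also \citet{CS}. For strictly positive $Z$, Corollary~\ref{C mixed} goes back to \citet{KaSe}.

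\citet{Ruf} obtained Theorem~\ref{T main} by moving to a canonical path space and constructing there, with an extension theorem, the measure of \citet{Follmer} and \citet{Meyer}. The proof then applies the theorems of Girsanov and of Dambis, Dubins, and Schwarz, identifies $\{Z=0\}$ with an explosion of $\langle L\rangle$, and reaches a contradiction along a sequence of stopping times selected in an addendum. None of these steps occurs below. \citet{LR} extend that method to processes with jumps, and \citet{BR} work with tightness under a sequence of changes of measure. \citet{Chik19b} derives necessary and sufficient conditions from a corollary of Theorem~\ref{T main}.

Short proofs are available for special choices of $f$. \citet{Krylov02,Krylov19} applies H\"older's inequality to $\mathcal{E}((1-\lambda)L)$ for small $\lambda>0$, and \citet{Chik19a} obtains Novikov's condition from backward stochastic differential equations. Krylov's argument yields refinements of both classical criteria, but it does not reach general lower functions, as noted in \citet{Krylov19}.

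The device of stopping at a space-time boundary is taken from Novikov's original proof; see Section~3.5.D of \citet{KS}. There, $L$ is written as a time-changed Brownian motion on an enlarged space, and one uses the law of a first passage time of Brownian motion with drift. That route can be adapted to a general $f$ by means of the Cameron-Martin formula. Lemma~\ref{L minorant} below makes the time change, the enlargement, and the change of drift unnecessary. Its ingredients are classical as well: the Feynman-Kac formula and the approximation of hitting probabilities by large potentials come from \citet{Kac49,Kac51}, and the use of martingales built from solutions of the heat equation from \citet{Doob}. The contribution here is to combine them into a bounded minorant of $Z$; we have not seen this argument elsewhere.

\section{A direct proof of the Novikov-Kazamaki conditions}\label{S proof}

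Besides It\^o's formula, we use three basic facts about continuous local martingales with a deterministic initial value: bounded ones are martingales, nonnegative ones are convergent supermartingales, and those of finite variation are constant. Set
\[
h(x,y):=e^{x-y/2},\qquad X_s:=(B_s+s,\,s).
\]
Then $Z=h(L,\langle L\rangle)$ on $[0,T_0)$, and \eqref{E f} reads $\limsup_{s\uparrow\infty}f(X_s)/h(X_s)=\infty$.

\subsection{A bounded minorant of the exponential}

\begin{lemma}[Bounded minorant]\label{L minorant}
Let $U\subset\R^2$ be an open set that $X$ visits almost surely, and let $\varepsilon>0$. Then there is a bounded, smooth function $v$ on $\R^2$ such that
\[
0\leq v\leq h,\qquad v(0,0)>1-\varepsilon,\qquad v_y+\tfrac12v_{xx}=0\ \text{ outside }U.
\]
\end{lemma}

\begin{proof}
For a smooth function $V\geq0$ with compact support in $U$, define
\begin{equation}\label{E u}
u(p):=\E\left[\exp\left(-\int_0^\infty V(p+X_s)\,\dd s\right)\right],\quad p\in\R^2,
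\qquad v:=h\,(1-u).
\end{equation}
Clearly $0\leq v\leq h$. Since $X$ is continuous, it spends a positive amount of time in $U$ almost surely. Hence $u(0,0)\downarrow0$ along any sequence of such functions $V$ that increases to infinity everywhere on $U$. Fix $V$ with $u(0,0)<\varepsilon$, so that $v(0,0)>1-\varepsilon$.

\emph{The equation.} For $p$ in a bounded set, the integral in \eqref{E u} extends only over a fixed bounded interval. As each derivative of $V$ is bounded, differentiation under the expectation shows that $u$ is smooth. Because $X$ has stationary, independent increments, conditioning the exponential in \eqref{E u} on $\{B_s\}_{s\leq r}$ gives the martingale
\[
\exp\left(-\int_0^rV(p+X_s)\,\dd s\right)u(p+X_r),\qquad r\geq0.
\]
Its drift in It\^o's formula is continuous and must vanish. At $r=0$ this says that $u_y+u_x+\frac12u_{xx}=Vu$ at the point $p$. Since $h_x=h_{xx}=h=-2h_y$, we obtain
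\[
v_y+\tfrac12v_{xx}=-h\left(u_y+u_x+\tfrac12u_{xx}\right)=-hVu,
\]
which is zero outside $U$.

\emph{Boundedness.} Choose $m$ such that $hV\leq m$ and $V$ vanishes outside $\R\times[-m,m]$. Using $1-e^{-z}\leq z$, $h(p)=h(p+X_s)e^{-B_s-s/2}$, and $\E[e^{-B_s-s/2}]=1$, we get, for $p=(x,y)$,
\[
v(p)\leq\int_0^\infty\E\left[(hV)(p+X_s)\,e^{-B_s-s/2}\right]\dd s
\leq\int_0^\infty m\1_{\{|y+s|\leq m\}}\,\dd s\leq2m^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T main}}

Fix $k>1$. By \eqref{E f}, the process $X$ almost surely visits the open set
\[
U:=\{(x,y):y>0,\ f(x,y)>k\,h(x,y)\}.
\]
Take $v$ from Lemma~\ref{L minorant} with $\varepsilon=1/k$ and put $c:=\sup v$. For $t\in(0,T)$, consider the stopping time
\[
\tau:=t\wedge\inf\left\{s\in[0,T_0):kZ_s\leq1+f(L_s,\langle L\rangle_s)\right\}\in\mathcal{T}.
\]
It occurs no later than the first visit of $Z$ to $1/k$, so $\tau<T_0$ and $Z_\tau>0$.

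Before $\tau$, the pair $(L,\langle L\rangle)$ lies outside $U$. It\^o's formula therefore shows that $v(L^\tau,\langle L\rangle^\tau)$ is a local martingale, and hence a martingale, as $v$ is bounded. Its value at time $t$ is at most $Z_\tau\wedge c$. Moreover, either $\tau=t$ or, by continuity, $kZ_\tau\leq1+f(L_\tau,\langle L\rangle_\tau)$. Thus \eqref{E C} yields
\[
1-\frac1k<v(0,0)=\E\left[v(L_\tau,\langle L\rangle_\tau)\right]\leq\E[Z_\tau\wedge c]\leq\E[Z_t\wedge c]+\frac{1+C}{k}.
\]
Letting $t\uparrow T$, bounded convergence gives $\E[Z_T]\geq1-(2+C)/k$. Since $k$ was arbitrary, $\E[Z_T]\geq1$. For each $t\leq T$, the supermartingale $Z$ satisfies $Z_t\geq\E[Z_T|\CF_t]$ and $\E[Z_t]\leq1$, so $Z_t=\E[Z_T|\CF_t]$. \qed

\section{A further look at the assumption on $f$}

The proof of Theorem~\ref{T main} is complete, and it does not depend on this section or the next. Assumption \eqref{E f} served only to ensure that $X$ visits the sets $U$. The usual way of building counterexamples, by stopping Brownian motion at a boundary, shows that it cannot be relaxed.

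\begin{prop}[Necessity of the assumption on $f$]
Let $T=\infty$ and let $f:\R\times[0,\infty)\to[0,\infty)$ be continuous. If \eqref{E f} fails with positive probability, then there is a continuous martingale $L$ such that \eqref{E C} holds but $Z=\mathcal{E}(L)$ is not uniformly integrable.
\end{prop}

\begin{proof}
The continuous process $f(X)/h(X)$ is bounded with positive probability. Hence there is $k>f(0,0)$ such that
\[
q:=\Prob\left(f(X_s)<k\,h(X_s)\text{ for all }s\geq0\right)>0.
\]
Let $\rho:=\inf\{s\geq0:f(B_s,s)\geq k\,h(B_s,s)\}$ and $L:=B^\rho$. Then $f(L,\langle L\rangle)\leq kZ$, so \eqref{E C} holds with $C\leq k$. The Cameron-Martin formula states that $\{B_s\}_{s\leq t}$ has the same law under $h(B_t,t)\,\dd\Prob$ as $\{B_s+s\}_{s\leq t}$ has under $\Prob$. It gives $\E[Z_t\1_{\{\rho>t\}}]\geq q$ for all $t$. On the other hand, $Z_t\1_{\{\rho>t\}}\leq h(B_t,t)\to0$ almost surely as $t\uparrow\infty$. This rules out uniform integrability.
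\end{proof}

\section{An example}

In the two classical cases, a function that plays the role of $v$ can be written in closed form.

\begin{ex}[Linear boundaries and Krylov's martingales]
For $f(x,y)=e^{y/2}$ and $f(x,y)=e^{x/2}$ we have $U=\{y>0,\ y-x>b\}$, with $b=\log k$ and $b=2\log k$, respectively. For $\lambda\in(0,1)$, the function
\[
v_\lambda(x,y):=h(x,y)\exp\left(-\lambda(x-y+b)-\tfrac12\lambda^2y\right)
=e^{-\lambda b}\exp\left((1-\lambda)x-\tfrac12(1-\lambda)^2y\right)
\]
solves the equation in Lemma~\ref{L minorant}, and $v_\lambda(0,0)\uparrow1$ as $\lambda\downarrow0$. On the set $\{0\leq y\leq x+b\}$ we have $e^{y/2}\leq e^bh$, and therefore
\[
v_\lambda\leq h\wedge h^{1-\lambda^2}.
\]
Since $\E[Z_\sigma]\leq1$ for all stopping times $\sigma$, the random variables $Z_\sigma^{1-\lambda^2}$ are uniformly integrable. This replaces the boundedness of $v$ in the proof of Theorem~\ref{T main}. Up to a constant factor, $v_\lambda(L,\langle L\rangle)$ is the process $\mathcal{E}((1-\lambda)L)$ used by \citet{Krylov02}. Formula \eqref{E u} can thus be viewed as a substitute for these exponentials that works for an arbitrary boundary. \qed
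\end{ex}

\end{document}
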